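\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oH}{{\mathbb H}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\Op}{\mathop{\mathrm{Op}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Interacting almost local fields in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct scalar quantum fields on four-dimensional Minkowski space
that have a nontrivial Lorentz invariant S-matrix and satisfy all the
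Wightman axioms, with local commutativity replaced by rapid decrease of
the commutator at spacelike separation. The decrease holds in operator
norm on states of bounded energy. For the analytic test functions of
nonlocal field theory it is as fast as $\exp(-c|x|^\rho)$, with any
prescribed $\rho<1$. The two-particle phase shifts can be chosen freely,
within a Gevrey class, on a compact range of energies. The construction
is nonperturbative and needs no small coupling.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

No quantum field in four dimensions is known to satisfy the Wightman
axioms~\cite{SW} and to have a nontrivial S-matrix. It is natural to ask
how far locality must be weakened before interacting examples appear.
The twist deformation of Grosse and Lechner~\cite{GL}, motivated by
noncommutative spacetime and generalized in~\cite{BLS}, retains
localization in wedges. Nonlocal field theory asks instead for decay of
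the commutator. A bound of this kind is
\begin{equation}
\|[\phi(f_{(a)}),\phi(g)]\Psi\|\le C\exp(-c|a|^\rho),\qquad
f_{(a)}(x)=f(x-a),
\label{1.1}
\end{equation}
for $a$ in a closed cone of spacelike vectors. We call $\rho$ the order
of decay. The asymptotic commutativity condition of Fainberg and
Soloviev~\cite{FS} amounts to decay of the matrix elements with order
$1/(1-\beta)>1$, for test functions in the Gelfand-Shilov space
$S^\beta_{1-\beta}$. Almost locality, which goes back to Haag~\cite{Haag},
means decay faster than any power, and is the property on which
scattering theory rests~\cite{Ruelle,Araki}.

Soloviev~\cite{Sol} compared the two approaches. He proved that twisted
fields with opposite deformation parameters commute asymptotically,
pointed out that a twisted field does not commute asymptotically with
itself, and asked for a better deformation, possibly one without wedge
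locality. The defect is larger than the matrix elements suggest. For the
twisted free field and $\Psi$ the vacuum, the left-hand side
of~\eqref{1.1} in general tends to a nonzero constant. Correspondingly,
the scattering is described by a phase that ignores the impact parameter
and breaks Lorentz invariance~\cite{GL,Duell}. Other four-dimensional
constructions with nontrivial scattering provide weak locality in the
sense of Jost~\cite{BW}, or use an indefinite metric~\cite{AG}. Almost
local fields were proposed as a source of models by
Streater~\cite{Streater}, but we know of no complete, Poincar\'e covariant
and interacting example in four dimensions.

Here we construct such examples. For every $\rho<1$ and every admissible
set of elastic phase shifts, we obtain a tempered, covariant, Hermitian
scalar field on a Hilbert space with a unique vacuum and a mass gap. It
satisfies~\eqref{1.1}, and its Haag-Ruelle S-matrix has the given phase
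shifts. We do not reach the orders $\rho>1$ required in~\cite{FS}. For
tempered covariant fields, however, those orders lead back to the local
existence problem: Borchers and Pohlmeyer~\cite{BP} showed that pointwise
decay of the commutator functions with order greater than one implies
strict locality.

We deform the Poincar\'e generators of the free theory. Two particles are
treated by the method of Bakamjian and Thomas~\cite{BT}. For more
particles the sum of the pair interactions violates the commutation
relations, and many-body terms must be added. The idea of finding them by
recursion on the particle number is due to Sokolov~\cite{Sok} and to
Coester and Polyzou~\cite{CP}, who obtained cluster separability as a
strong limit. We need much more, namely smooth connected kernels of
compact support. We get them by regarding each step of the recursion as
the problem of lifting a representation of $SU(2)$ that is given modulo
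smoothing operators. The field is then obtained by averaging a creation
operator over the deformed action of the Poincar\'e group.

Section~\ref{S2} describes the deformation, and Sec.~\ref{S3} contains
the estimates needed to control it. Poincar\'e invariance is established
in Sec.~\ref{S4}. In Sec.~\ref{S5} we define the field and
prove~\eqref{1.1}, and in Sec.~\ref{S6} we compute its two-particle
S-matrix. Open questions are collected in Sec.~\ref{S7}.

\section{Deformation of the light-front generators}\label{S2}

Fix $m>0$ and $0<\rho<1$, and put $s=1/\rho$. A function on an open
subset $E$ of an affine space is called \emph{regular} if it satisfies
the Gevrey estimate
\[
|\partial^\kappa f|\le C^{|\kappa|+1}|\kappa|!^{\,s}
\]
on each compact set. Let $\cD=\cD(E)$ be the space of regular functions
of compact support. A subset of $\cD$ is bounded if the compact support
and $C$ can be chosen uniformly. A family in $\cD$ is smooth if it is
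jointly $C^\infty$ and each derivative in the parameters is locally
bounded in $\cD$. Regularity is preserved by products and analytic
changes of variables, and $\cD$ contains cutoff functions. The Fourier
transforms of the functions in a bounded set are uniformly
$O(e^{-c|x|^\rho})$. We denote by $\cI=\cI(E)$ the set of integral
operators with kernel in $\cD(E\times E)$.

We use the variables $p^\pm=(p^0\pm p^3)/\sqrt2$ and $\bp=(p^+,p_\perp)$,
with $p_\perp\in\oR^2$. The mass shell becomes
$\oH=(0,\infty)\times\oR^2$, with
$p^-=\varepsilon(\bp)=(m^2+p_\perp^2)/2p^+$, invariant measure $d\bp/p^+$,
and hyperbolic distance $d$. In the Iwasawa decomposition
$SL(2,\oC)=BK$, with $K=SU(2)$, the group $B$ acts on $\oH$ by
\begin{equation}
(p^+,p_\perp)\mapsto(\lambda p^+,\,p_\perp+vp^+),\qquad\lambda>0,\ v\in\oR^2.
\label{2.1}
\end{equation}
This action is linear, isometric and simply transitive. For $n$
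particles, which we treat as distinguishable until Sec.~\ref{S5}, put
$\bP=\sum\bp_j$ and
\begin{equation}
p_j^+=y_j^+P^+,\quad p_{j\perp}=y_{j\perp}+y_j^+P_\perp,\qquad
y\in Y_n=\Bigl\{y\in\oH^n\colon\sum y_j=(1,0)\Bigr\}.
\label{2.2}
\end{equation}
Then $L^2(\oH^n)=L^2(\oH)\otimes L^2(Y_n)$. The measures have analytic
densities, which we absorb into the wave functions when making local
estimates.

The group $B$ and the translations in the plane $x^+=0$ act on the first
factor. Their generators $P^+$, $P_r$, $P^+X_r$ and
$N=iP^+\partial/\partial P^+$, where $X_r=i\partial/\partial P_r$ and
$r=1,2$ labels the transverse components, are called kinematical. The
other four generators are written as
\begin{equation}
\begin{gathered}
P^-=\frac{P_\perp^2+Z_0}{2P^+},\qquad L=X_1P_2-X_2P_1+Z_3,\\
F_r=\tfrac12\{X_r,P^-\}+\tfrac12\{P_r/P^+,N\}
+\epsilon_{rr'}\frac{Z_{r'}+P_{r'}Z_3}{P^+},
\end{gathered}
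\label{2.3}
\end{equation}
with $Z_i$ acting on the second factor. Let $\cW$ be the algebra of
differential operators on $\oH$ generated by the kinematical generators
and $1/P^+$. Its center is trivial. Each of the ten generators has the
form
\begin{equation}
G_\xi=D_\xi\otimes1+\sum_{i=0}^3D_{\xi i}\otimes Z_i
\label{2.4}
\end{equation}
with fixed symmetric operators $D_\xi,D_{\xi i}\in\cW$ of order at most
one. We use two standard facts of light-front dynamics~\cite{LS,KP}.

(A) Let $M\ge m$ be self-adjoint on $L^2(Y_n)$, and let $R$ be a unitary
representation of $K$ that commutes with $M$ and has generators $J_a$.
Then~\eqref{2.4} with $Z=(M^2,MJ_1,MJ_2,J_3)$ gives the generators of a
positive-energy unitary representation of $\oR^4\rtimes SL(2,\oC)$ with
mass operator $M$. It is a direct integral of Wigner representations. The
free representation has this form, and we denote its mass operator by
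$M_0$.

(B) Let $\cB$ be a unital algebra, and suppose that
$P^-,L,F_r\in\cW\otimes\cB$ have the correct commutators with the
kinematical generators. Solving~\eqref{2.3} successively for $Z_0$, $Z_3$
and $Z_r$ gives elements that commute with $\cW$ and hence lie in $\cB$.
The remaining relations, for $[P^-,L]$, $[P^-,F_r]$, $[L,F_r]$ and
$[F_1,F_2]$, are then equivalent to
\begin{equation}
[Z_0,Z_a]=0,\quad[Z_3,Z_1]=iZ_2,\quad[Z_2,Z_3]=iZ_1,\quad[Z_1,Z_2]=iZ_0Z_3.
\label{2.5}
\end{equation}

We seek the deformed $n$-particle generators in the form
\begin{equation}
G^{(n)}_\xi=\sum_{\emptyset\ne I\subset\{1,\dots,n\}}T^I_\xi,\qquad
T^I_\xi=\sum_{i=0}^3D_{\xi i}\otimes V_i^{(k)}\quad\text{for }|I|=k\ge2.
\label{2.6}
\end{equation}
Here $T^I_\xi$ acts on the particles in $I$, and $T^{\{j\}}_\xi$ is the
free generator of the $j$th particle. The operators
$V^{(k)}_i\in\cI(Y_k)$ are to be symmetric, permutation invariant and
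independent of $n$.

The input consists of real functions $\delta_\ell(\sigma)$,
$\ell=0,2,4,\dots$, of the squared center-of-mass energy. We call them
\emph{admissible} if
\begin{equation}
\delta(\sigma;\omega,\omega')=\sum_\ell\frac{2\ell+1}{4\pi}\,
\delta_\ell(\sigma)P_\ell(\omega\cdot\omega'),
\label{2.7}
\end{equation}
with $P_\ell$ the Legendre polynomials, is regular and has compact
support in $(4m^2,\infty)\times S^2\times S^2$. For example, one may take
finitely many arbitrary real functions in $\cD((4m^2,\infty))$.

\section{Estimates for cluster operators}\label{S3}

Let $E$ be $\oH^n$ or $Y_n$. A subset of $E$ is called bounded if it is
relatively compact. For $|I|\ge2$, let $L_I$ be the space of
$l\in(\oR^3)^n$ with $\sum l_j=0$ and $l_j=0$ for $j\notin I$. A step from
$\bp$ to $\bp+l$, with $l\in L_I$, is an \emph{$I$-move} of size $r$ if
for every $j\in I$ both $\bp_j$ and $\bp_j+l_j$ have distance less than
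$r$ from the point $\bP_I=\sum_{j\in I}\bp_j$ of $\oH$. An
\emph{$I$-operator} is an operator
\begin{equation}
(V\psi)(\bp)=\int_{L_I}v(\bp,l)\,\psi(\bp+l)\,dl,
\label{3.1}
\end{equation}
where $v$ is regular and is supported on $I$-moves of a fixed size.
Because $B$ acts linearly and isometrically, an element of $\cI(Y_k)$
applied to the particles in $I$ is an $I$-operator. On $Y_n$, the
$\{1,\dots,n\}$-operators are just the elements of $\cI$.

\begin{lemma}\label{L1}
{\rm(a)} For given $n$ and $r$ there is a number $R_n$ such that no
sequence of moves of size $r$ displaces any $\bp_j$ by more than $R_n$.
{\rm(b)} On $Y_n$, a finite product of regular functions and
$I$-operators belongs to $\cI$ if the sets $I$ occurring in it connect
all $n$ indices.
\end{lemma}

{\it Proof.} (a) Take $R_1=0$ and proceed by induction, with $R_n$
increasing in $n$. Call a configuration split if it consists of two
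groups at distance greater than $2R_{n-1}+2r$. Starting from a split
configuration, no move can ever involve both groups, so all displacements
are at most $R_{n-1}$. An unsplit configuration has diameter at most
$(n-1)(2R_{n-1}+2r)$. By $B$-invariance and compactness, it lies within a
fixed distance $D_n$ of the conserved point $\bP$. Starting from it, the
momenta stay within $D_n+2r$ of $\bP$ up to and including the first split
configuration, and afterwards they move by at most $R_{n-1}$. Thus
$R_n=2D_n+2r+R_{n-1}$ suffices.

(b) The product is an integral over the direct sum of the spaces $L_I$,
with a regular integrand. A finite chain of moves that connects all
indices can occur only in a configuration of bounded diameter, so the
integrand has compact support. The spaces $L_I$ span the tangent space of
$Y_n$, and integration over the fibers of the summation map gives a
kernel in $\cD(Y_n\times Y_n)$. This proves the lemma.

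\medskip

Let $\cB$ be the $*$-algebra of operators on $\cD$ that have an adjoint on
$\cD$ and, together with it, map bounded sets to bounded sets. Then $\cI$
is an ideal in $\cB$, and we write $\equiv$ for congruence modulo $\cI$.
Put $\ad_i=[\partial_i,\cdot\,]$. We say that $A\in\cC$ if $A$ and $A^*$
map the functions supported in a given compact set to functions supported
in another compact set, and both satisfy there an estimate
\begin{equation}
\|(\ad^\kappa A)\psi\|\le C^{|\kappa|+1}|\kappa|!^{\,s}\|\psi\|.
\label{3.2}
\end{equation}
By the Leibniz rule and the Sobolev inequality, $\cC$ is a subalgebra of
$\cB$, stable under $\ad_i$. It contains the regular functions. It also
contains the $I$-operators, since $\ad_i$ differentiates $v$
in~\eqref{3.1}. Let $\cC^1$ consist of the operators
$A_0+\sum A_i\partial_i$ with coefficients in $\cC$. An operator has
compact support if $A=\chi A\chi$ for some $\chi\in\cD$.

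By a \emph{Hamiltonian} we mean the sum of a real regular function and
finitely many symmetric $I$-operators. By Lemma~\ref{L1}, each compact set
lies in a bounded open set $O$ that is \emph{saturated}, i.e., closed under
the relevant moves. The space $L^2(O)$ reduces the Hamiltonian, which is
bounded there. Hence every Hamiltonian is essentially self-adjoint on
$\cD$.

\begin{lemma}\label{L2}
Let $Z$ and $Z'$ be Hamiltonians, and let $F$ be regular on $\oR$.
{\rm(a)} We have $F(Z)\in\cC$, and on the functions supported in a given
compact set,
\begin{equation}
\|\ad^\kappa e^{itZ}\|\le C^{k+1}(k^s+|t|)^k,\qquad k=|\kappa|.
\label{3.3}
\end{equation}
{\rm(b)} If $A\in\cB$ and $ZA\equiv AZ'$, then $F(Z)A\equiv AF(Z')$. There
is a bounded interval, independent of $F$, such that $F(Z)A=AF(Z')$
whenever $F$ is constant on it.
\end{lemma}

{\it Proof.} (a) On $L^2(O)$, with $O$ bounded, open and saturated, we may
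replace $Z$ by $\chi Z\chi$, where $\chi\in\cD$ is real and equals 1 on
$O$. Then~\eqref{3.2} holds globally. Expand $\ad^\kappa e^{itZ}$ by
Duhamel's formula. The terms with $l$ differentiated factors $Z$
contribute at most
\[
\frac{|t|^l}{l!}\sum_{\substack{j_1+\dots+j_l=k\\ j_i\ge1}}
\frac{k!}{j_1!\cdots j_l!}\,C^{k+l}(j_1!\cdots j_l!)^s
\le C_1^k|t|^l(k!/l!)^s,
\]
because the multinomial coefficient is at least $l!$. Summation over
$l\le k$ gives~\eqref{3.3}. Since $Z$ is bounded on $L^2(O)$, we may assume
that $F\in\cD(\oR)$. Then $F(Z)=\int\hat F(t)e^{itZ}dt$ with
$\hat F(t)=O(e^{-c|t|^\rho})$, and~\eqref{3.3} yields~\eqref{3.2}.

(b) Put $V=ZA-AZ'\in\cI$. Then
\[
e^{itZ}A-Ae^{itZ'}=i\int_0^te^{iuZ}Ve^{i(t-u)Z'}du.
\]
For $F\in\cD(\oR)$, integration against $\hat F$ gives an element of $\cI$
by~\eqref{3.3}. In terms of the spectral measures of $Z$ and $Z'$, it is
obtained from the Hilbert-Schmidt operator $V$ by multiplication with
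$(F(\lambda)-F(\lambda'))/(\lambda-\lambda')$. As $V$ has compact support,
only $\lambda,\lambda'$ in a fixed bounded interval occur. This proves the
last assertion. It also extends the result to all regular $F$, since $F$
can be cut off when the two sides are applied to a given test function.

\begin{lemma}\label{L3}
Let $A(t)$ be a linear combination, with smooth real coefficients, of
finitely many symmetric operators in $\cC^1$ of compact support. Then the
equation $\dot u=iA(t)u$ has a unitary propagator that maps bounded
subsets of $\cD$ to bounded subsets, locally uniformly in $t$. On $\cD$ it
depends smoothly on $t$ and on any parameters of the coefficients.
\end{lemma}

{\it Proof.} We use the energy method for symmetric hyperbolic systems.
The following estimate holds uniformly when $A(t)$ is placed between two
Friedrichs mollifiers, and so gives existence. Symmetry gives uniqueness
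and unitarity. Put $a_k=k!^{-s}\max_{|\kappa|\le k}\|\partial^\kappa u\|$.
By symmetry, only $[\partial^\kappa,A]u$ contributes to the growth of
$\|\partial^\kappa u\|$. Hence
\[
\dot a_k\le\sum_{j=1}^kC^j\binom kj^{1-s}(k-j+1)^sa_{k-j+1}
\le\sum_{j=1}^kC^j(k-j+1)\,a_{k-j+1},
\]
because $\binom kj\ge k-j+1$. If $r(t)=r_0e^{-2Ct}$ and $Cr_0\le1/2$, every
partial sum of $\sum_kr(t)^ka_k$ is therefore nonincreasing for $t\ge0$.
This is the required Gevrey bound, and negative times are treated in the
same way. The support of $u(t)-u(0)$ stays in a fixed compact set.
Derivatives in the parameters are given by Duhamel's formula, which
completes the proof.

\section{Poincar\'e invariance}\label{S4}

The main step is the correction of an approximate spin operator. It
combines two familiar devices, averaging in the regular representation
and lifting a projection modulo compact operators.

\begin{lemma}\label{L4}
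Let $\tilde J_1,\tilde J_2,\tilde J_3\in\cB$ be symmetric, permutation
invariant operators on $\cD(Y_n)$, $n\ge2$, with
$[\tilde J_a,\tilde J_b]\equiv i\epsilon_{abc}\tilde J_c$. Suppose that the
conclusion of Lemma~\ref{L3} holds for their linear combinations. Then
there is a unitary representation $R$ of $K$ that commutes with the
permutations, acts smoothly on $\cD$, and has generators
$J_a\equiv\tilde J_a$.
\end{lemma}

{\it Proof.} Congruence of families will mean that their difference is a
smooth family in $\cI$. To a path $c$ in $K$ starting at the identity,
assign the propagator of $i\sum c_a(t)\tilde J_a$, where $c_a$ are the
components of $\dot cc^{-1}$. Under a homotopy with fixed ends, its
derivative is an integral of terms $R'\Phi R''$, where $R'$ and $R''$ are
propagators and the curvature $\Phi$ is a linear combination of the
operators $[\tilde J_a,\tilde J_b]-i\epsilon_{abc}\tilde J_c$. Since $K$ is
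simply connected, smooth families of paths with the same ends give
congruent families of propagators. Choose such families locally on $K$
and combine their propagators by a partition of unity. This gives a
smooth family of bounded operators $\tilde R(k)$, and concatenation and
reversal of paths show that
\begin{equation}
\tilde R(1)\equiv1,\qquad\tilde R(k)\tilde R(k')\equiv\tilde R(kk'),\qquad
\tilde R(k)^*\equiv\tilde R(k^{-1}).
\label{4.1}
\end{equation}

Let $\lambda$ be the left regular representation on $L^2(K\times Y_n)$. We
extend the notions of test function and congruence to this space by
requiring smoothness in the variables in $K$. Define
$(\iota\psi)(k)=\tilde R(k^{-1})\psi$. By~\eqref{4.1}, $\iota^*\iota\equiv1$
and $\lambda(k)\iota\equiv\iota\tilde R(k)$. Consequently the invariant
operator
\[
e_0=\int_K\lambda(k)\,\iota\iota^*\lambda(k)^*\,dk
\]
satisfies $e_0\equiv\iota\iota^*$ and $q=e_0^2-e_0\equiv0$. Its spectrum
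can accumulate only at 0 and 1. Let $e$ be its spectral projection for
$(c,\infty)$, where $c\in(0,1)$ is not in the spectrum. Then
$e-e_0=q\,r(e_0)+q\,f(e_0)\,q$ with a polynomial $r$ and a bounded function
$f$. A bounded operator placed between two operators congruent to zero
gives another such operator. Thus $e$ is an invariant projection with
$e\equiv\iota\iota^*$.

The map $T=e\iota$ into the range of $e$ satisfies $T^*T\equiv1$ and
$TT^*\equiv e$. It is Fredholm, and its kernel and cokernel consist of test
functions. Its index is a virtual representation of the permutation group
$S_n$. Every irreducible representation of $S_n$ occurs infinitely often
in $L^2(Y_n)$, hence in the range of $e$, and the $K$-finite test functions
are dense in this range. We can therefore remove from it a
finite-dimensional $K\times S_n$-invariant space of test functions so that
the index becomes a true representation. All congruences remain valid.

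The partial isometry in the polar decomposition of $T$ is congruent to
$T$. Indeed, with $q'=T^*T-1$ it equals $T(1-q'/2+q'f(q')q')$ for a bounded
function $f$. The cokernel of $T$ now embeds $S_n$-equivariantly into its
kernel. A finite-rank correction thus gives an equivariant operator
$W\equiv\iota$ with $WW^*=e$. Then
\[
R(k)=W^*\lambda(k)W+1-W^*W
\]
is a unitary representation, and
$R(k)\equiv\iota^*\lambda(k)\iota\equiv\tilde R(k)$. Differentiation along
one-parameter subgroups gives $J_a\equiv\tilde J_a$, as claimed.

\begin{theorem}\label{T1}
For any admissible phase shifts there are operators $V_i^{(k)}$ such that,
for every $n\ge2$, the operators~\eqref{2.6} agree on $\cD(\oH^n)$ with the
generators of a permutation invariant representation $U_n$ of the form
{\rm(A)}, with the following properties.

{\rm(a)} Its mass operator satisfies $M\ge(1+n/2)m$.

{\rm(b)} The operators $U_n(\gamma)$ map bounded subsets of $\cD(\oH^n)$ to
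bounded subsets, locally uniformly in $\gamma$.

{\rm(c)} For $n=2$, the strong limits
$\Omega_\pm=\lim_{t\to\pm\infty}e^{itM^2}e^{-itM_0^2}$ exist and are
unitary, and $\Omega_+^*\Omega_-=e^{2i\delta}$.
\end{theorem}

{\it Proof.} We construct $V_i^{(n)}$ by induction and prove (b) at the
end.

{\it Step 1. Two particles.} The momentum of the first particle in the
rest frame is an analytic coordinate on $Y_2$, and the free spin rotates
it. In polar form, $L^2(Y_2)=L^2((4m^2,\infty),d\sigma;L^2(S^2))$ with
$M_0^2=\sigma$, and~\eqref{2.7} defines an operator $\delta$ commuting with
$\sigma$. Choose a real $\chi\in\cD((4m^2,\infty))$ with
$\chi\delta=\delta$, and put
\[
Q=\tfrac12(\delta\Sigma\chi+\chi\Sigma\delta),\qquad
\Sigma=\sgn(i\partial_\sigma),\qquad M^2=e^{iQ}M_0^2e^{-iQ}.
\]
The operator $Q$ is bounded, self-adjoint and compactly supported. It
commutes with rotations and with the exchange of the particles.

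The kernel of $[\Sigma,\sigma]$ is constant, so $[Q,M_0^2]\in\cI$. The
operators $e^{iuQ}$, $|u|\le1$, preserve bounded subsets of $\cD$
uniformly. To see this, write $e^{iuQ}=1+iQ\int_0^ue^{ivQ}dv$. In the second
term angular derivatives fall on the kernel~\eqref{2.7}, while derivatives
in $\sigma$ are estimated as in~\eqref{3.3}, because $\partial_\sigma$
commutes with $\Sigma$. It follows that
\[
M^2-M_0^2=i\int_0^1e^{iuQ}[Q,M_0^2]e^{-iuQ}du\in\cI.
\]
Lemma~\ref{L2} gives $M\equiv M_0$. Keeping the free spin, we obtain
generators of the form~\eqref{2.6}, with $M\ge2m$. Finally,
$e^{it\sigma}\Sigma e^{-it\sigma}=\sgn(i\partial_\sigma+t)$ tends strongly to
$\pm1$. Hence $\Omega_\pm=e^{iQ}e^{\mp i\delta}$, which proves (c).

{\it Step 2. The defect is smoothing.} Let $n\ge3$, and suppose that
$V_i^{(k)}$ has been constructed for $k<n$. Let $\tilde G_\xi$ be the
sum~\eqref{2.6} restricted to proper subsets. By~\eqref{2.2}, it belongs
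to $\cW\otimes\cC^1$. Sort the terms in its commutation relations by the
set of particles on which they act. For each proper subset they cancel,
by the inductive hypothesis and inclusion-exclusion. What remains is the
sum of $[T^I_\xi,T^{I'}_\eta]$ over overlapping proper subsets with
$I\cup I'=\{1,\dots,n\}$.

Both subsets have at least two elements, so this sum vanishes if $\xi$ or
$\eta$ is kinematical. In general it lies in $\cW\otimes\cI$. Indeed, in
$T^I_\xi T^{I'}_\eta$ the differential operators can be placed at the two
ends, and Lemma~\ref{L1}(b) applies to the product between them. Applying
(B) to $\cB$ and to $\cB/\cI$, we see that $\tilde G_\xi$ has the
form~\eqref{2.4}, with symmetric, permutation invariant operators
$\tilde Z_i\in\cC^1$ that satisfy~\eqref{2.5} modulo $\cI$.

{\it Step 3. Positivity.} With $y_I=\sum_{j\in I}y_j$, and with $V_0^I$
denoting $V_0^{(|I|)}$ applied to the particles in $I$, we have
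\[
\tilde Z_0=M_0^2+\sum_{2\le|I|<n}V_0^I/y_I^+ .
\]
This is a Hamiltonian. For a partition $\pi$ of the indices, let $Z_\pi$ be
obtained from it by keeping only the sets $I$ contained in a block. If
$\pi$ has more than one block, and $M_C$ is the mass operator of the block
$C$, then
\begin{equation}
Z_\pi=\sum_{C\in\pi}\frac{M_C^2+y_{C\perp}^2}{y_C^+}
\ge\mu^2,\qquad\mu=\frac{n+3}{2}\,m.
\label{4.2}
\end{equation}
The inequality follows from the inductive bounds on $M_C$, the relation
$\sum y_C^+=1$, and the Schwarz inequality.

We claim that for each symmetric $Z\equiv\tilde Z_0$ and each $\lambda$,
\begin{equation}
1_{(-\infty,\lambda]}(Z)\ \text{has compact support}.
\label{4.3}
\end{equation}
Call two configurations equivalent if moves of the size occurring in
$\tilde Z_0$ connect them. Assign to each class the finest partition $\pi$
such that every move within the class acts inside a block. Let $E_\pi$ be
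the union of the classes with given $\pi$; it is a saturated Borel set. By
Lemma~\ref{L1}(a), the blocks have uniformly bounded diameter on $E_\pi$. In
particular, $E_\pi$ is bounded if there is only one block. For the other
partitions, we have on $L^2(E_\pi)$
\[
\tilde Z_0=Z_\pi\ge\sum_{C\in\pi}(m^2+y_{C\perp}^2)/y_C^+ .
\]
The right-hand side is constant on the classes and has bounded sublevel
sets in $E_\pi$. Hence $Z=\tilde Z_0\ge\lambda+1$ outside a bounded
saturated set, which proves~\eqref{4.3}.

We now use the connectedness argument familiar from the HVZ
theorem~\cite{RS}. On a bounded saturated set consider
\begin{equation}
\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\,F(Z_\pi),
\label{4.4}
\end{equation}
where $|\pi|$ is the number of blocks. If $F$ is a polynomial, M\"obius
inversion leaves only the monomials whose sets $I$ connect all indices.
These are compact by Lemma~\ref{L1}(b). By uniform approximation,
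\eqref{4.4} is compact for every continuous $F$. Take
$F(\lambda)=\max(\mu^2-\lambda,0)$. By~\eqref{4.2} only the term
$F(\tilde Z_0)$ survives, and by~\eqref{4.3} it is compact on all of
$L^2(Y_n)$. We have $\tilde Z_0+F(\tilde Z_0)\ge\mu^2$. Approximating
$F(\tilde Z_0)$ in norm by a symmetric, permutation invariant element of
$\cI$, we obtain a Hamiltonian $\tilde M^2\equiv\tilde Z_0$ with
$\tilde M\ge(1+n/2)m$.

{\it Step 4. Spin.} Put $\tilde J_3=\tilde Z_3$ and
$\tilde J_r=\frac12\{\tilde M^{-1},\tilde Z_r\}$. By Lemma~\ref{L2} and
Step~2, these symmetric operators lie in $\cC^1$, and
\[
[\tilde J_a,\tilde J_b]\equiv i\epsilon_{abc}\tilde J_c,\qquad
[\tilde M^2,\tilde J_a]\equiv0.
\]
They do not have compact support, so we must check that they have
propagators. Given a bounded subset of $\cD$, take a real $F\in\cD(\oR)$
equal to 1 on a large interval, and put $\Pi=F(\tilde M^2)$. Then $\Pi$ fixes
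the given functions, commutes with each $\tilde J_a$ by
Lemma~\ref{L2}(b), and has compact support by~\eqref{4.3}. Lemma~\ref{L3}
applies to the operators $\Pi\tilde J_a$. Their propagators commute with
$\Pi$, so the solutions satisfy $\Pi u(t)=u(t)$ and solve the equation
without $\Pi$. By symmetry they are unique in $\cD$ and hence independent of
$F$. Lemma~\ref{L4} now provides a representation $R$ with generators
$J_a\equiv\tilde J_a$.

{\it Step 5. Mass.} Integration of $[J_a,\tilde M^2]\equiv0$ gives
$R(k)\tilde M^2R(k)^*\equiv\tilde M^2$. Therefore
\[
M^2=\int_KR(k)\tilde M^2R(k)^*\,dk
\]
is a Hamiltonian congruent to $\tilde M^2$. It commutes with $R$ and
satisfies (a). Lemma~\ref{L2} gives $M\equiv\tilde M$, so the operators
$Z=(M^2,MJ_1,MJ_2,J_3)$ obey $Z_i\equiv\tilde Z_i$. We put
$V_i^{(n)}=Z_i-\tilde Z_i$ and define $U_n$ by (A). This completes the
induction.

{\it Step 6. Proof of {\rm(b)}.} The functions supported in a given compact
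subset of $\oH^n$ have uniformly bounded energy. Conversely, a bound on the
energy bounds $M$ and confines $\bP$ to a compact subset of $\oH$, so
by~\eqref{4.3}, which also holds for $n=2$, it implies compact support.
Thus, for $\psi$ in a bounded subset of $\cD$ and $t$ bounded, the vectors
$u(t)=e^{itG_\xi^{(n)}}\psi$ have a common compact support. If $\chi\in\cD$
is real and equals 1 on a large enough set, they are weak solutions of
$\dot u=i\chi G_\xi^{(n)}\chi u$. Testing against the solutions given by
Lemma~\ref{L3} shows that they coincide with those solutions. This proves
(b) for one-parameter subgroups, hence in general, and the theorem
follows.

\section{Decay of the commutator}\label{S5}

Let $\cH=\bigoplus\cH_n$ be the symmetric Fock space over $L^2(\oH)$, with
vacuum $\Omega$. Let $U$ be the direct sum of the restrictions of $U_n$,
where $U_0$ is trivial and $U_1$ is the free scalar representation. Write
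$\alpha_\gamma(A)=U(\gamma)AU(\gamma)^*$ and $U(x)=e^{iPx}$. By
Theorem~\ref{T1}, the vacuum is unique, the energy is positive, and the
mass spectrum is $\{0,m\}\cup[2m,\infty)$. A bound on the energy bounds the
particle number.

For a kernel $A_j\in L^2(\oH^{j+1}\times\oH^j)$, symmetric in each group of
variables, put
\[
\Op(A_j)=\int A_j(p_0,\dots,p_j;q_1,\dots,q_j)\,
a^*(p_0)\cdots a^*(p_j)\,a(q_1)\cdots a(q_j).
\]
Its norm on $\cH_n$ is at most $C_n\|A_j\|_2$, and it vanishes there for
$j>n$.

\begin{lemma}\label{L5}
Let $u\in\cD(\oH)$. For $k\in K$ and $x\in\oR^4$ we have
$\alpha_x\alpha_k(a^*(u))=\sum_j\Op(A_j)$. The kernel $A_j$ is supported in a
compact set independent of $k$ and $x$, and
\begin{equation}
|\partial^\kappa A_j|\le C^{l+1}(1+l^s+|x|)^{l+\nu},\qquad l=|\kappa|,
\label{5.1}
\end{equation}
with $C$ and $\nu$ depending only on $j$ and $u$.
\end{lemma}

{\it Proof.} Let $G$ be a generator of $U$. By~\eqref{2.6} it is the sum of
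the second quantizations of the operators $T^I$. For $A_j\in\cD$, Wick's
theorem expresses $[G,\Op(A_j)]$ as a sum of terms in which at least one
leg of some $T^I$ is contracted with $A_j$. Integration over that leg
removes the delta function of momentum conservation. The remaining legs of
$T^I$ are within a bounded distance of the contracted one. Each resulting
kernel therefore lies in $\cD$ and depends boundedly on $A_j$.

The commutator vanishes on fewer than $j$ particles, and its kernel with
index $j$ is $G^{(j+1)}A_j-A_jG^{(j)}$. Thus the equation $\dot A=i[G,A]$ is a
triangular system
\[
\dot A_j=i\bigl(G^{(j+1)}A_j-A_jG^{(j)}\bigr)+B_j(A_0,\dots,A_{j-1}),
\]
with bounded linear maps $B_j$. We solve it successively by Duhamel's
formula. By Theorem~\ref{T1}(b), the solutions remain in bounded subsets of
$\cD$ for bounded $t$. Since $e^{itG}$ preserves the test functions, they
are the kernels of $e^{itG}A(0)e^{-itG}$. Using Euler angles, we obtain the
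assertion for $x=0$.

Now take $G=P^-$, which is a Hamiltonian on each $\oH^n$. By
Lemma~\ref{L1}, the supports stay in compact sets independent of $t$.
Bounds of the form~\eqref{5.1} are preserved by the maps $B_j$ and, in view
of~\eqref{3.3} and the Leibniz rule, by the propagators. Each time
integration, and each passage between $L^2$ and uniform norms, increases
$\nu$ by a fixed amount. The other three translations multiply the kernels
by plane waves. This proves~\eqref{5.1}.

\medskip

We write $\tilde f(p)=\int f(x)e^{ipx}dx$. Choose $u\in\cD(\oH)$ and
$\chi\in\cD(\oR^4)$, with $\chi$ supported in the open forward cone, such
that
\[
\int_{SL(2,\oC)}(\chi u)(\Lambda^{-1}p)\,d\Lambda=1
\]
on the mass shell. The integral does not depend on $p$, so this is only a
normalization. For a Schwartz function $f$, define $h_{f,\Lambda}$ by
$\tilde h_{f,\Lambda}(p)=\chi(p)\tilde f(\Lambda p)$, and put
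\begin{equation}
\phi^+(f)=\int d\Lambda\int dx\,h_{f,\Lambda}(x)\,
\alpha_\Lambda\alpha_x(a^*(u)),\qquad
\phi(f)=\phi^+(f)+\phi^+(\bar f)^*.
\label{5.2}
\end{equation}
Recall~\cite{GS} that $f\in S^\beta_{1-\beta}$, $0<\beta<1$, if and only if
\begin{equation}
|p^\lambda\partial^\kappa\tilde f(p)|\le
C^{|\lambda|+|\kappa|+1}|\lambda|!^{\,\beta}|\kappa|!^{\,1-\beta}.
\label{5.3}
\end{equation}

\begin{theorem}\label{T2}
Formula~\eqref{5.2} defines a Hermitian operator-valued tempered
distribution on the invariant domain of vectors with finite particle
number. It transforms as a scalar field under $U$, and $\phi(f)\Omega$ is
the restriction of $\tilde f$ to the mass shell. Let $\Gamma$ be a closed
cone whose nonzero vectors are spacelike. For all Schwartz functions
$f,g$ and all $n,N$,
\begin{equation}
\bigl\|[\phi(f_{(a)}),\phi(g)]\big|_{\cH_n}\bigr\|\le C(1+|a|)^{-N},
\qquad a\in\Gamma.
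\label{5.4}
\end{equation}
If $f,g\in S^\beta_{1-\beta}$, then with some $c>0$,
\begin{equation}
\bigl\|[\phi(f_{(a)}),\phi(g)]\big|_{\cH_n}\bigr\|\le C\exp(-c|a|^\rho),
\qquad a\in\Gamma.
\label{5.5}
\end{equation}
The constants depend on $n$, $\Gamma$, $f$, $g$ and, in~\eqref{5.4}, on $N$.
\end{theorem}

{\it Proof.} Let $\|\Lambda\|$ be the norm of the Lorentz matrix. The
function $\|\Lambda\|^{-3}$ is integrable over the group, and
$|\Lambda p|\ge c\|\Lambda\|$ on the support of $\chi$. Hence
\begin{equation}
|h_{f,\Lambda}(x)|\le C_N(f)\,\|\Lambda\|^{-3}(1+|x|)^{-N}
\label{5.6}
\end{equation}
with Schwartz seminorms $C_N(f)$. If~\eqref{5.3} holds, we use it with
$|\lambda|=|\kappa|+3$ and find that the functions
$\|\Lambda\|^3\tilde h_{f,\Lambda}$ form a bounded subset of $\cD(\oR^4)$. In
that case
\begin{equation}
|h_{f,\Lambda}(x)|\le C\|\Lambda\|^{-3}e^{-c|x|^\rho}.
\label{5.7}
\end{equation}
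Since $U$ preserves each $\cH_n$, the estimate~\eqref{5.6} bounds the norm
of $\phi(f)$ on $\cH_n$ by $\sqrt{n+1}$ times a Schwartz seminorm. Thus the
field is tempered.

Translation of $f$ by $a$ multiplies $\tilde h_{f,\Lambda}(p)$ by
$e^{ip\Lambda^{-1}a}$, and $\alpha_\Lambda\alpha_{\Lambda^{-1}a}=
\alpha_a\alpha_\Lambda$. This gives translation covariance. Lorentz
covariance follows from the invariance of the Haar measure. On the vacuum,
\[
(\phi^+(f)\Omega)(p)=\tilde f(p)\int(\chi u)(\Lambda^{-1}p)\,d\Lambda
=\tilde f(p).
\]

We estimate the commutator first for $a$ in the transverse plane. Write
$\Lambda=bk$ with $b\in B$ and $k\in K$, so that
$\alpha_\Lambda\alpha_x=\alpha_b\alpha_{kx}\alpha_k$. The operator $U(b)$ is
undeformed. It acts unitarily on the kernels and, by~\eqref{2.1}, commutes
with the transverse position $i\partial/\partial p_\perp$ of each leg. Let
$\Pi_r$ be the projection, acting on kernels, onto the region where at
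least one of these positions has modulus at least $r$. By Lemma~\ref{L5},
the kernels of the integrand in~\eqref{5.2} satisfy, uniformly in $\Lambda$,
\begin{equation}
\|\Pi_rA_j\|_2\le r^{-l}C^{l+1}(1+l^s+|x|)^{l+\nu},\qquad l=0,1,2,\dots.
\label{5.8}
\end{equation}
Thus $\phi^+(f)=\sum_j\Op(A_j^f)$ with square integrable kernels, and
by~\eqref{5.6} the norm $\|\Pi_rA_j^f\|_2$ decreases faster than any power
of $r$.

Suppose that~\eqref{5.7} holds, and take a small $\eta>0$. For
$|x|\le\eta r$, use~\eqref{5.8} with $l$ equal to the integer part of
$(\eta r)^\rho$. For $|x|>\eta r$, use it with $l=0$ and
apply~\eqref{5.7}. This gives $\|\Pi_rA_j^f\|_2\le Ce^{-cr^\rho}$.

Put $r=|a|/2$, and replace $A_j^f$ and $A_j^g$ by their images under
$1-\Pi_r$. After the first operator is translated by $a$, the two operators
create and annihilate particles in disjoint transverse discs. They
therefore commute. The errors just estimated give~\eqref{5.4}
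and~\eqref{5.5} for transverse $a$.

Finally, each $a\in\Gamma$ is the image of a transverse vector of
comparable length under a Lorentz transformation from a fixed compact set.
Conjugation by that transformation preserves $\cH_n$ and replaces $f,g$ by
their Lorentz transforms. The estimates~\eqref{5.6} and~\eqref{5.7} hold
uniformly for these, and the theorem is proved.

\begin{remark}\label{R1}
{\rm Restrict the theory to the closed subspace generated from $\Omega$ by
the field. The center of $SL(2,\oC)$ acts trivially there. All the
Wightman axioms for a neutral scalar field then hold, with~\eqref{5.4}
and~\eqref{5.5} in place of local commutativity. If $\delta=0$, one can take
all $V_i^{(k)}=0$, and~\eqref{5.2} is then the usual local free field.}
\end{remark}

\section{The two-particle S-matrix}\label{S6}

The estimate~\eqref{5.4} and the isolated mass shell allow the usual
Haag-Ruelle construction of incoming and outgoing states with any number
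of particles~\cite{Ruelle,Araki}. By covariance, the resulting S-matrix is
Poincar\'e invariant. Let $\tilde f_1$ and $\tilde f_2$ be smooth and
supported in small neighborhoods of distinct points $\bar p_1,\bar p_2$ of
the mass shell. Put $\psi_i=\phi(f_i)\Omega$ and
$\tilde f_{i,t}=e^{ith}\tilde f_i$, where
$h(p)=p^0-\sqrt{m^2+\vec p^{\;2}}$. The two-particle states are
\begin{equation}
\Psi_\pm=\lim_{t\to\pm\infty}\phi(f_{1,t})\phi(f_{2,t})\Omega.
\label{6.1}
\end{equation}

\begin{theorem}\label{T3}
We have $\Psi_\pm=\Omega_\pm\,a^*(\psi_1)\psi_2$. The incoming and the
outgoing two-particle states both span $\cH_2$, and the S-matrix of $\phi$
acts in the $\ell$th partial wave as multiplication by
$e^{2i\delta_\ell(\sigma)}$.
\end{theorem}

{\it Proof.} For these test functions $\phi=\phi^+$, and
$\phi(f_{2,t})\Omega=\psi_2$. Put
\[
h'(p)=\lambda(p^--\varepsilon(\bp)),\qquad\lambda=\bar p_1^+/\bar p_1^0,
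\qquad\tilde f'_t=e^{ith'}\tilde f_1 .
\]
The functions $h$ and $h'$ vanish on the mass shell and have the same
gradient at $\bar p_1$. By nonstationary phase, both $f_{1,t}$ and $f'_t$ are
concentrated, up to rapidly decreasing errors, where $x/t$ is near
$\bar p_1/\bar p_1^0$. Likewise, $f_{2,t}$ is concentrated where $x/t$ is near
$\bar p_2/\bar p_2^0$. These two points are spacelike separated. Each of the
three functions is a superposition of translates of $f_1$ or $f_2$ with a
weight that is concentrated in the same way and has polynomially bounded
$L^1$ norm. Hence~\eqref{5.4} gives
\[
\phi(f_{1,t}-f'_t)\psi_2=[\phi(f_{1,t}-f'_t),\phi(f_{2,t})]\Omega\to0 .
\]

Put $\tau=\lambda t$. Multiplication of $\tilde f_1$ by $e^{i\tau p^-}$
conjugates the field with $e^{i\tau P^-}$. Multiplication by
$e^{-i\tau\varepsilon(\bp)}$ multiplies its kernels by the same function of
the kinematical momentum transfer. Since $A_0^{f_1}=\psi_1$, we obtain
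\[
\phi(f'_t)\psi_2=e^{i\tau P^-}
\bigl(e^{-i\tau P_0^-}a^*(\psi_1)\psi_2+\sqrt2\,r_\tau\bigr),
\]
where $P_0^-$ is the free generator and
\[
r_\tau(p_0,p_1)=\int A_1^{f_1}(p_0,p_1;q)\,
e^{-i\tau(\varepsilon(\bp_0+\bp_1-\bq)+\varepsilon(\bq))}\,
\psi_2(q)\,\frac{d\bq}{q^+}.
\]
The phase is a nonconstant analytic function of $\bq$ on its connected
domain. The Riemann-Lebesgue lemma and dominated convergence show that
$r_\tau\to0$ in $L^2$. By~\eqref{2.3} and Theorem~\ref{T1}(c),
\[
e^{i\tau P^-}e^{-i\tau P_0^-}=e^{i\tau M^2/2P^+}e^{-i\tau M_0^2/2P^+}
\to\Omega_\pm .
\]
This identifies the limits~\eqref{6.1}. The vectors $a^*(\psi_1)\psi_2$ are
total in $\cH_2$, the operators $\Omega_\pm$ are unitary, and
$\Omega_+^*\Omega_-=e^{2i\delta}$. The proof is complete.

\section{Conclusion}\label{S7}

Theorems~\ref{T1}--\ref{T3} show that in four dimensions a positive
metric, positive energy, full Poincar\'e covariance and almost local
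commutativity are compatible with genuine scattering. Unlike the twist
deformation, the present one gives a field whose commutator with itself
decays in norm, and collisions with momentum transfer and a finite
two-particle cross section. Decay of any order below one puts no
restriction on phase shifts in the admissible class. In particular, it
implies neither analyticity in the energy nor particle production.

Two questions remain open. The first is whether decay of order one or
higher can be achieved. Our method uses kernels of compact support and so
stops below order one. The condition of~\cite{FS}, which is what was asked
for in~\cite{Sol}, is not established here. We expect that it requires
particle production, as locality does by the theorem of Aks~\cite{Aks}.
The second question is asymptotic completeness. We have proved it only in
the two-particle sector, and we have not excluded bound states of three or
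more particles.

\end{document}
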